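\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\title{Subgroups of Metabelian Groups with Polynomial and Quadratic Dehn Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We show that every finitely generated metabelian group is a subgroup of a finitely presented metabelian group with polynomially bounded Dehn function. We then prove that the bound can be made quadratic if and only if the group has Krull dimension at most one. In particular, no metabelian group with quadratic Dehn function contains $\Z\wr\Z$, $\Z_p\wr\Z^2$ or a non-abelian free metabelian group.
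\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Baumslag \cite{Bau} and Remeslennikov \cite{Rem}, every finitely generated metabelian group embeds into a finitely presented metabelian group. This paper asks how small the Dehn function of the larger group can be. The \emph{Dehn function} $\delta_H(n)$ of a finitely presented group $H$ is the number of applications of relators needed, in the worst case, to reduce a word of length at most $n$ representing $1$ to the empty word. We compare such functions by writing $f\preccurlyeq g$ when $f(n)\leqslant Cg(Cn)+Cn+C$ for some $C$. A metabelian group with subquadratic Dehn function is hyperbolic, hence virtually cyclic. So $n^2$ is the best bound one can hope for.

Let us list what is known.
\begin{enumerate}[(1)]
\item Birget, Ol'shanskii, Rips and Sapir \cite{BORS} embedded every finitely generated group with word problem in NP into a group with polynomial Dehn function. This applies to metabelian groups, but the larger group is far from solvable.
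\item Arzhantseva and Osin \cite{AO} embedded the Baumslag--Solitar groups $BS(1,n)$ into metabelian groups with at most cubic Dehn function.
\item Cornulier and Tessera \cite{CT} embedded $BS(1,n)$ and the lamplighter groups $\Z_m\wr\Z$ into metabelian groups with quadratic Dehn function. They point out that their method does not reach $\Z\wr\Z$.
\item Baumslag's finitely presented group containing $\Z\wr\Z$ has exponential Dehn function, as shown by Kassabov and Riley \cite{KR}.
\item Wang \cite{Wang} embedded the groups $\Z^r\wr\Z^s$, and therefore the free metabelian groups of finite rank, into metabelian groups with exponential Dehn function.
\end{enumerate}

These results lead to the following question.

\begin{ques}
Is every finitely generated metabelian group a subgroup of a finitely presented metabelian group with polynomial Dehn function? With quadratic Dehn function?
\end{ques}

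We answer both parts. The \emph{Krull dimension} $\dim G$ of a finitely generated metabelian group $G$ is the Krull dimension of the ring $\Z G_{ab}/\Ann(G')$, with the convention that it is $0$ when $G$ is abelian (compare \cite{Jac}). Polycyclic metabelian groups, $BS(1,n)$ and $\Z_m\wr\Z$ have dimension at most $1$. The groups $\Z\wr\Z$ and $\Z_p\wr\Z^2$ have dimension $2$, and the free metabelian group of rank $r\geqslant2$ has dimension $r+1$.

\begin{theorem}\label{main}
Let $G$ be a finitely generated metabelian group.
\begin{enumerate}[(1)]
\item $G$ embeds into a finitely presented metabelian group $H$ with $\delta_H\preccurlyeq n^d$ for some $d$.
\item One can take $d=2$ if and only if $\dim G\leqslant1$.
\end{enumerate}
\end{theorem}

Most of the work goes into the ``only if'' part, which follows from a lower bound.

\begin{theorem}\label{lower}
If $G$ is a finitely presented metabelian group with $\dim G\geqslant2$, then
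\[\lim_{n\to\infty}\delta_G(n)/n^2=\infty.\]
\end{theorem}

\begin{corollary}\label{cor}
Let $H$ be a finitely presented metabelian group with $\delta_H\preccurlyeq n^2$. Then $H$ contains no $\Z\wr\Z$, no $\Z_p\wr\Z^2$ and no non-abelian free metabelian group. If $H$ is torsion-free, then it has finite Hirsch length.
\end{corollary}

To prove Theorem \ref{lower}, we map $G$ to the affine group of a field $K$ and attach an element of $K\otimes K$ to every loop. This is a generic form of the Heisenberg-type extension used in \cite{KR}. If the loop has quadratic area, then its element is a sum of monomials whose exponents lie near finitely many flat parallelograms, all parallel to the diagonal. The idea of differentiating a limit of quadratic fillings is due to Wenger \cite{Wen}, who used it for nilpotent groups; see also \cite{LWY}. We then show that such sums cannot account for the commutators of two lamp configurations. In positive characteristic this is a dimension count. In characteristic zero it combines integrality with complex analysis.

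\emph{The structure of this paper.} Section \ref{prelim} fixes notation and collects the results we quote. The two embeddings are constructed in Sections \ref{poly} and \ref{quad}. Section \ref{fill} describes fillings of quadratic area, and Sections \ref{charp} and \ref{char0} prove Theorem \ref{lower}. In Section \ref{last} we finish the proofs of Theorem \ref{main} and Corollary \ref{cor} and discuss an example.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We write $G'$ for the derived subgroup, $G_{ab}$ for $G/G'$, and $\Z_m$ for $\Z/m\Z$. A group acts on an abelian normal subgroup by $a\mapsto gag^{-1}$. For an element $f$ of a free module over a group ring $\Z Q$, we let $\supp f\subset Q$ be its support and $|f|$ the sum of the absolute values of its coefficients. The letter $C$ denotes a constant that may change from line to line.

\subsection{Dehn Function}
The \emph{area} of a word representing $1$ is the least number of conjugates of relators and their inverses whose product is freely equal to it. The \emph{cost} of converting $u$ to $v$ is the area of $u^{-1}v$. Up to the equivalence defined by $\preccurlyeq$, the Dehn function is a quasi-isometry invariant. In particular, the conclusion of Theorem \ref{lower} is unaffected by passing to a subgroup of finite index. The Dehn function is also defined for a locally compact group, using a compact generating set and relators of bounded length, and it is shared by cocompact lattices \cite[Section 2]{CT}.

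We quote two results, numbered as in the arXiv versions.

\begin{proposition}[{\cite[Corollary 3.4]{Wang}}]\label{division}
Let $Q=\Z^k$ and let $S$ be a submodule of a finitely generated free $\Z Q$-module. There are generators $r_1,\dots,r_l$ of $S$ and a constant $C$ with the following property. If $f\in S$ is supported in the ball of radius $n$ and $|f|\leqslant n$, then $f=\sum h_jr_j$, where $h_j\in\Z Q$ is supported in the ball of radius $Cn$ and $|h_j|\leqslant C^{n^{2k}}$.
\end{proposition}

\begin{proposition}[Gromov's trick, {\cite[Proposition 4.3]{CT}}]\label{trick}
Let $\mathcal F$ be a set of words such that each group element of length $n$ is represented by a word of $\mathcal F$ of length at most $Cn$. Suppose that for every $k$, the words of length at most $n$ that represent $1$ and are concatenations of at most $k$ words of $\mathcal F$ have area $O(n^2)$. Then the Dehn function is at most quadratic.
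\end{proposition}

\subsection{Krull Dimension}
The dimension of a finitely generated domain is the transcendence degree of its fraction field over the prime field, plus one in characteristic zero.

\begin{lemma}\label{mono}
If $G\leqslant H$ are finitely generated metabelian groups, then $\dim G\leqslant\dim H$.
\end{lemma}
\begin{proof}
The image $R_1$ of $\Z G$ in $R=\Z H_{ab}/\Ann(H')$ maps onto $\Z G_{ab}/\Ann(G')$. Every minimal prime of $R_1$ is contracted from a prime of $R$, so $\dim R_1\leqslant\dim R$.
\end{proof}

The next lemma is a form of \cite[Theorem 4]{Jac}.

\begin{lemma}\label{split}
A finitely generated metabelian group $G$ embeds into $(M_1\oplus\dots\oplus M_s)\rtimes G_{ab}$, where each $M_i$ is a finitely generated module with a single associated prime, and this prime is associated to $G'$.
\end{lemma}
\begin{proof}
The injective hull $E$ of the finitely generated $\Z G_{ab}$-module $G'$ is a finite direct sum of modules $E_i$, each with a single associated prime, which is associated to $G'$. Since $H^2(G_{ab},E)=0$, the group $G$ embeds into $E\rtimes G_{ab}$. Let $M_i$ be generated by the $E_i$-components of a finite generating set of $G$.
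\end{proof}

\section{Embeddings with Polynomial Dehn Function}\label{poly}

\subsection{The Construction}
We use Baumslag's construction with two more generators, which act as prime numbers. Embed $G$ into $M_0\rtimes G_{ab}$ by Lemma \ref{split}, and let $x_1,x_2,\dots$ be a basis of a complement to the torsion subgroup of $G_{ab}$. Since $M_0$ has finitely many associated primes, there are distinct primes $b,b'\in\Z$ acting injectively on it. The polynomials defined by $p_1=1+x$ and $p_{j+1}=1+xp_1\cdots p_j$ are pairwise comaximal. So for each $i$ one of them, say $f_i$, is such that $f_i(x_i)$ acts injectively. It is monic with constant term $1$.

Let $M\supset M_0$ be obtained by inverting $b$, $b'$ and all $f_i(x_i)$. Let $Q\cong\Z^k$ be the free abelian group with basis $e,e',x_i,y_i$, acting on $M$ as $b,b',x_i,f_i(x_i)$. Then $M$ is a finitely generated $\Z Q$-module, and $G$ embeds into a metabelian group containing $M\rtimes Q$ with finite index. It remains to show that $M\rtimes Q$ is finitely presented with polynomially bounded Dehn function.

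\begin{lemma}\label{tame}
There are $c>0$ and a finite set $\mathcal L\subset\Z Q$ of elements acting as the identity on $M$ with the following property. For each homomorphism $\chi:Q\to\R$ of Euclidean norm one, after replacing $\chi$ by $-\chi$ if necessary, some $\lambda\in\mathcal L$ satisfies
\[\chi(q)\geqslant c\quad\text{and}\quad\chi(q)+\chi(e)\log_b|\lambda|\geqslant c\qquad\text{for all }q\in\supp\lambda.\]
\end{lemma}
\begin{proof}
By compactness it suffices to make both quantities positive for one $\chi$ at a time. Choose the sign so that $\chi(e)\geqslant0$, and so that $\chi(e')\leqslant0$ if $\chi(e)=0$.

If $\chi(e')<0$, take $\lambda=b'e'^{-1}$. If $\chi(e),\chi(e')>0$, take $\lambda=ue+ve'$ with $ub+vb'=1$. If $\chi(e)>0=\chi(e')$, expand a large power $b^N=\sum d_ib'^i$ in base $b'$. Then $\lambda=e^{-N}\sum d_ie'^i$ has $|\lambda|<b^N$, so it works for $-\chi$.

In the remaining case $\chi(e)=0$ and $\chi$ is non-zero on some $\langle x_i,y_i\rangle$. The Newton polygon of $y_i-f_i(x_i)$ is a triangle whose vertices have coefficients $\pm1$. One of $\pm\chi$ attains its minimum on this triangle at a single vertex. Dividing by the term at that vertex gives an element $1-\lambda$ with $\lambda$ as required.
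\end{proof}

\subsection{Compressed Words}
Write $M$ as a quotient of a free module $F$ with basis $a_1,\dots,a_s$. Choose generators $r_j$ of the kernel that include those of Proposition \ref{division}, all $(e-b)a_i$, and all $(\lambda-1)a_i$ with $\lambda\in\mathcal L$.

The \emph{size} of an element $f$ of $F$ or $\Z Q$ is the least integer $n\geqslant1$ such that $\supp f\subset[-n,n]^k$ and all coefficients are at most $b^n$ in absolute value. Let $\bar f$ be obtained from $f$ by writing each coefficient as $\pm\sum d_ib^i$ in base $b$ and replacing it by $\pm\sum d_ie^i$. Then $e-b$ divides $f-\bar f$. The element $\bar f$ is supported in $[-2n,2n]^k$ and has coefficients at most $(n+1)b$ in absolute value. We also note the following fact.
\begin{equation}\label{carry}
\parbox{0.85\textwidth}{If $h=(e-b)g$, then $\supp g$ lies in the convex hull of $\supp h$, and the largest absolute value of a coefficient of $g$ is at most that of $h$.}
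\end{equation}
For the second claim, look at a position where the coefficient of $g$ is largest.

To \emph{cut $f$ at mesh $\rho$} is to write $f=\sum q_if_i$ with distinct $q_i\in\rho\Z^k$ and $\supp f_i\subset[0,\rho)^k$. Fix a small $\varepsilon>0$, to be specified below, and then a large $n_0$. Represent the elements of $Q$ by geodesic words. We define a word $\sigma(f)$ representing the image of $f\in F$ in $M$. If $f$ has size at most $n_0$, we take any such word, with $\sigma(0)$ empty and $\sigma(\pm a_i)=a_i^{\pm1}$. If $f$ has size $n>n_0$, we cut $\bar f=\sum q_if_i$ at mesh $\lfloor\varepsilon n\rfloor$ and put
\[\sigma(f)=\prod_i q_i\sigma(f_i)q_i^{-1}.\]
The number of factors is bounded, and each $f_i$ has size at most $\varepsilon n$.

The \emph{relations of level $n$} are
\begin{equation}\label{level}
\sigma(f)\sigma(g)=\sigma(f+g),\qquad q\sigma(f)q^{-1}=\sigma(qf),\qquad\sigma(hr_j)=1,
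\end{equation}
where $f,g\in F$, $q\in Q$ and $h\in\Z Q$ have size at most $n$. They hold in $M\rtimes Q$. Consider the finite presentation consisting of the commutators of the basis of $Q$ and the relations of level $n_1=\lceil n_0/\varepsilon\rceil$. Let $A(n)$ be $n^2$ plus the largest area, a priori possibly infinite, of a relation of level $n$.

\begin{lemma}\label{double}
There is a constant $C$ such that $A(2n)\leqslant CA(n)$ for all $n\geqslant n_1$.
\end{lemma}
\begin{proof}
Let $\rho=\lceil20\varepsilon n\rceil$. A \emph{block} is a word $q\sigma(f)q^{-1}$, where $f$ has size at most $\rho$ and $q$ has length at most $Cn$. Its \emph{position} is $q$, its \emph{value} is $qf$, and its \emph{size} is that of $f$. A conversion is \emph{cheap} if it costs at most $CA(n)$. Rewriting a word of length at most $Cn$ in $Q$ is cheap. By \eqref{level}, so is the conversion
\begin{equation}\label{cheap}
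\sigma\Big(\sum q_if_i+\sum h_jr_j\Big)\longrightarrow\prod q_i\sigma(f_i)q_i^{-1},
\end{equation}
provided there are boundedly many terms and all $q_i,f_i,h_j$ have size at most $n/4$.

\emph{Step 1: commuting two blocks is cheap.} We run the argument of Bieri and Strebel \cite{BS} at scale $\rho$. Let $d$ be the Euclidean distance between the positions, and let $\chi$ be the scalar product with a unit vector pointing from the first position to the second. After exchanging the blocks if necessary, Lemma \ref{tame} gives $\lambda$ for this $\chi$.

Let $q\sigma(f)q^{-1}$ be the first block. The coefficients of $\lambda^Nf$ are at most $|\lambda|^Nb^\rho$ in absolute value. By the two inequalities of Lemma \ref{tame}, we have $\chi\geqslant cN-(k+1)\rho$ on the support of $\overline{\lambda^Nf}$. Take $N=\lceil(2k+3)\rho/c\rceil$ and cut $\overline{\lambda^Nf}$ at mesh $\rho$. Using \eqref{carry} and $\lambda^N-1=(\lambda-1)(1+\dots+\lambda^{N-1})$, we obtain
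\[f=\sum q_if_i+\sum h_jr_j,\qquad\chi(q_i)\geqslant2\rho.\]
Here $f_i$ has size at most $\rho$. The Euclidean norm of $q_i$ and the size of $h_j$ are at most $C_1\rho$, where $C_1\geqslant1$ does not depend on $\varepsilon$. We choose $\varepsilon$ so that $(C_1^2+1)\rho\leqslant n/4$.

If $d\leqslant C_1^2\rho$, the blocks commute cheaply by the first two relations in \eqref{level}. Otherwise, \eqref{cheap} replaces the first block by boundedly many blocks, whose distances to the second block are at most
\[(d^2-4\rho d+C_1^2\rho^2)^{1/2}\leqslant d-\rho.\]
Since $d/\rho$ is bounded, Step 1 follows by an induction of bounded length.

\emph{Step 2: a product of boundedly many blocks of size at most $\rho/4$ is cheaply converted to $1$ if the sum of their values has the form $(e-b)g$.} By \eqref{carry}, we can cut $g=\sum q_ig_i$ into boundedly many pieces of size at most $\rho/3$. By \eqref{cheap}, it is cheap to insert the blocks $q_i\sigma((b-e)g_i)q_i^{-1}$. Now the values add up to $0$ in $F$. Cut every value at mesh $\rho$ and split the blocks accordingly, again by \eqref{cheap}. By Step 1 we can collect the blocks with the same position. Each collection cancels by the first relation in \eqref{level}.

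\emph{Step 3.} In a relation of level $2n$, every argument of $\sigma$ has size at most $4n$. By the definition of $\sigma$, the relation is cheaply converted to a product of boundedly many blocks of size at most $4\varepsilon n\leqslant\rho/4$. For the first two kinds of relation, the sum of the values is divisible by $e-b$, so Step 2 applies. For $\sigma(hr_j)$, cut $\bar h=\sum q_ih_i$ at mesh $\lfloor\varepsilon n\rfloor$ and cheaply insert the blocks $q_i\sigma(-h_ir_j)q_i^{-1}$. Then Step 2 applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
By Lemma \ref{double}, $A(n)$ is polynomially bounded. Let $w$ be a word of length $n$ representing $1$ in $M\rtimes Q$. At cost $O(n^3)$ it becomes a product of at most $n$ words $qa_i^{\pm1}q^{-1}$. At further cost $2nA(n)$ it becomes $\sigma(f)$, where $f$ is supported in the ball of radius $n$, $|f|\leqslant n$, and $f$ maps to $0$ in $M$. By Proposition \ref{division}, $f=\sum h_jr_j$ with $h_j$ of size at most $Cn^{2k}$. So $\sigma(f)$ has area at most $CA(Cn^{2k})$. Thus our finite presentation defines $M\rtimes Q$, and its Dehn function is polynomially bounded.
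\end{proof}

\section{Embeddings with Quadratic Dehn Function}\label{quad}

An automorphism $s$ \emph{contracts} a locally compact abelian group if $s^n\to0$ uniformly on compact sets. The following lemma is \cite[Theorem 3.1]{CT} in the case of scalar actions on local fields. We repeat the argument in the generality we need.

\begin{lemma}\label{contract}
Let a finitely generated abelian group $P$ act by continuous automorphisms on locally compact abelian groups $V_0,V_1,V_2$. Suppose that for each pair $i\neq j$ some element of $P$ contracts $V_i\oplus V_j$. Then $(V_0\oplus V_1\oplus V_2)\rtimes P$ is compactly presented with at most quadratic Dehn function.
\end{lemma}
\begin{proof}
Take as generators compact symmetric neighborhoods $\Omega_i$ of $0$ in $V_i$ and a finite symmetric generating set $T\ni1$ of $P$. Take as relators all relations up to a sufficiently large length. For a pair $i,j$ put $\Omega=\Omega_i\times\Omega_j$, and choose $s\in P$ with $sx(\Omega+\Omega)\subset\Omega$ for all $x\in T$. The $V_i$-component of an element of length $n$ lies in $s^{-2n}\Omega_i$. So the words $(\prod_{i=0}^2q_iv_iq_i^{-1})q$, with $v_i\in\Omega_i$ and $q_i,q$ words in $T$, form a set $\mathcal F$ as in Proposition \ref{trick}.

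Consider a word representing $1$ that is a product of boundedly many words $qvq^{-1}$, with $v\in\Omega_i\cup\Omega_j$ and $q$ of length at most $n$. Conjugate it by $s^n$. At cost $O(n^2)$, rewrite each $s^nq$ as $(sx_1)\cdots(sx_n)$ with $x_l\in T$. Each factor now reduces to a single letter at cost $O(n)$, and a relation of bounded length in $V_i\oplus V_j$ remains. Conjugating by a bounded power of $s$ shows that it has bounded area. So the word has area $O(n^2)$.

Given a bounded concatenation of words of $\mathcal F$ that represents $1$, we can therefore sort its factors $qvq^{-1}$ according to $i$, and then cancel each of the three parts, at total cost $O(n^2)$. Proposition \ref{trick} completes the proof.
\end{proof}

\begin{proposition}\label{quadprop}
If $\dim G\leqslant1$, then $G$ embeds into a finitely presented metabelian group with at most quadratic Dehn function.
\end{proposition}
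\begin{proof}
The class of groups with at most quadratic Dehn function is closed under finite direct products. By Lemma \ref{split} we may assume $G=M\rtimes Q$, where $Q$ is finitely generated abelian and $M$ has a single associated prime $\mathfrak p$, with $\dim\Z Q/\mathfrak p\leqslant1$. If this dimension is $0$, then $M$ is finite and $G$ is virtually abelian. Suppose it is $1$.

If $\Z Q/\mathfrak p$ has characteristic zero, then $M$ is torsion-free of finite rank. Put $\mathcal O=\Z$ and $\mathcal O_0=\R$. For some integer $f\geqslant2$, the module $M$ lies in a $Q$-invariant subgroup $\mathcal O[1/f]^s$ of $M\otimes\QQ$.

If the characteristic is $p$, then $p^aM=0$ for some $a$. Choose $t\in Q$ transcendental modulo $\mathfrak p$, and put $\mathcal O=\Z_{p^a}[t]$ and $\mathcal O_0=\Z_{p^a}(\!(t^{-1})\!)$. Monic polynomials act injectively on $M$. Inverting them turns $\mathcal O$ into an Artinian local ring with maximal ideal $(p)$. It turns $M$ into a module of finite length, which is a direct sum of cyclic modules. Clearing denominators, we find a non-constant monic $f$ such that $M$ lies in a $Q$-invariant submodule $\bigoplus_j(\mathcal O/p^{a_j})[1/f]$.

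In both cases, invert $f+1$ in the larger module and call the result $M'$. Let $\mathcal O_1$ be the $f$-adic completion of $\mathcal O$ with $f$ inverted, and define $\mathcal O_2$ in the same way from $f+1$. Put $V_i=M'\otimes_{\mathcal O}\mathcal O_i$. By partial fractions, $M'$ is discrete and cocompact in $V_0\oplus V_1\oplus V_2$. Let $P=Q\times\Z^2$, where the new generators act as $f$ and $f+1$. The elements
\[f(f+1),\qquad f(f+1)^{-2},\qquad f^{-2}(f+1)\]
contract $V_1\oplus V_2$, $V_0\oplus V_1$ and $V_0\oplus V_2$ respectively. By Lemma \ref{contract}, the cocompact lattice $M'\rtimes P\supset G$ has at most quadratic Dehn function.
\end{proof}

\section{Fillings of Quadratic Area}\label{fill}

\subsection{Preparation}
In Sections \ref{fill}--\ref{char0} we suppose that Theorem \ref{lower} fails. Thus $G$ is a finitely presented metabelian group, $\dim G\geqslant2$, and
\begin{equation}\label{hyp}
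\delta_G(N)\leqslant\kappa N^2\quad\text{for some $\kappa$ and infinitely many $N$.}
\end{equation}

Choose a prime $\mathfrak p\supset\Ann(G')$ with $\dim\Z G_{ab}/\mathfrak p=2$. Let $K$ be the fraction field of this quotient and $\chi:G\to K^*$ the natural homomorphism. Either $K$ has characteristic $p$ and transcendence degree $2$, or it has characteristic zero and transcendence degree $1$.

By Nakayama's lemma there is a non-zero module homomorphism $c:G'\to K$. Since $\chi$ is non-trivial, $H^2(G_{ab},K)=0$. Therefore $c$ extends to a map $G\to K$ with
\[c(gh)=c(g)+\chi(g)c(h).\]
After scaling, $c(\alpha)=1$ for some $\alpha\in G'$. Note that $\chi(\alpha)=1$ and that the conjugates of $\alpha$ commute. Passing to a subgroup of finite index containing $\ker\chi$, we assume that $\chi(G)$ is free abelian. We identify it with an additive group $Q=\Z^k$ and write $\pr:G\to Q$ for the projection. The field $K$ is algebraic over the subfield generated by $\chi(G)$.

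Extend the embedding of $Q$ in $K^*$ to a homomorphism $\mu:\Gamma_1=Q\oplus\Z^{k'}\to K^*$. We require that its image generate the field $K$, and that each non-zero value of $c$ on a generator of $G$ or its inverse be the image of a basis vector. In characteristic zero we also arrange, by adding one more unit, that the $\QQ$-algebra $R$ spanned by $\mu(\Gamma_1)$ is smooth.

Give $\Gamma=\Gamma_1\oplus\Gamma_1$ the supremum norm, and let $\Gamma(r)$ be its ball of radius $r$. For $\gamma=(\gamma',\gamma'')$ we call
\[\mu(\gamma)=\mu(\gamma')\otimes\mu(\gamma'')\in K\otimes_\Z K\]
the \emph{monomial with exponent $\gamma$}. The vectors $(q,q)$ with $q\in Q$ are called \emph{diagonal}.

From now on, constants $C,C_0,C_1$ depend only on these data, on the elements $\theta,\theta'$ of Section \ref{test}, and on the arc of Lemma \ref{arc}. They never depend on the parameter $\Lambda$ below. Constants implied by $O(\cdot)$, and the meaning of ``$N$ large'', may depend on every parameter other than $N$.

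Assign to each edge $(g,gs)$ of the Cayley graph the element $c(g)\otimes(c(gs)-c(g))$, and to the reversed edge its negative. Let $\omega(w)$ be the sum of these elements along a path $w$. It depends only on the $1$-chain of $w$, and is additive. If $w$ is closed, with vertices $g_0,\dots,g_l$ and increments $\Delta_i=c(g_i)-c(g_{i-1})$, then
\begin{equation}\label{omega}
\omega(w)=\sum_{i<j}\Delta_i\otimes\Delta_j+\sum_{i\text{ reversed}}\Delta_i\otimes\Delta_i.
\end{equation}
So $\omega(w)$ is a sum of at most $l^2$ monomials, each with exponent within distance $1$ of a point $(\pr g_i,\pr g_j)$.

\subsection{Main Lemmas}
An \emph{$N$-loop} is a closed path based at $1$, of length at most $N$ and area at most $\kappa N^2$. By repeating vertices, we regard it as an $N$-periodic sequence $w(i)\in G$.

\begin{lemma}\label{param}
For each $N$-loop $w$ there are, on the square $[0,1]^2$, a measurable map $F$ to $G$, a map $\phi\in W^{1,2}$ to $\R^k$, and a Borel function $\rho\geqslant1$ with $\int\rho^2\leqslant C$, such that
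\begin{enumerate}[(a)]
\item $d(F(x),F(y))\leqslant N\int_{[x,y]}\rho+C$ for all $x,y$;
\item $|\nabla\phi|\leqslant\rho$ and $|N\phi-\pr F|\leqslant C$;
\item on a fixed neighborhood of the boundary, $F(x)=w(\lfloor N\vartheta(x)/2\pi\rfloor)$, where $\vartheta(x)$ is the angle of $x$ about the center.
\end{enumerate}
\end{lemma}
\begin{proof}
Add a collar to a minimal van Kampen diagram and subdivide its faces. We get a topological disc made of at most $CN^2$ unit equilateral triangles, with $N$ boundary edges. Its vertices are labeled by elements of $G$, adjacent labels are at bounded distance, and the boundary reads $w$. Attach the flat cylinder $(\R/N\Z)\times[0,\infty)$. Label each point of the disc as a nearby vertex, and each point $(x,y)$ of the cylinder by $w(\lfloor x\rfloor)$.

The resulting surface is conformally equivalent to $\CC$. Identify the open cylinder conformally with $\{|\zeta|>1\}$, and normalize the uniformizing map to be $\zeta+O(1/\zeta)$ there. By the area theorem for univalent functions, it is $C^1$-close to the identity on $|\zeta|\geqslant R_0$, for a large absolute constant $R_0$. Using a cut-off function, we change it to a $2$-quasiconformal homeomorphism that is the identity on $|\zeta|\geqslant2R_0$. Restrict its inverse to $[-3R_0,3R_0]^2$ and rescale this square to $[0,1]^2$. The map $\Phi$ so obtained has image of area at most $CN^2$. Hence $\int\|d\Phi\|^2\leqslant CN^2$.

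Let $F(x)$ be the label of $\Phi(x)$. Extend the projections of the vertex labels to $\R^k$ affinely over triangles, and constantly along the rays of the cylinder. Let $N\phi$ be the composition of this Lipschitz map with $\Phi$. Take $\rho=1+C\|d\Phi\|/N$.
\end{proof}

Let $\Lambda$ be a positive integer. A \emph{$\Lambda$-pattern} consists of a positive integer $s$ and triples $(\gamma_j,u_j,v_j)$ of vectors in $\Gamma$, for $1\leqslant j\leqslant J$, where $J\leqslant C_0s^2$ and $u_j,v_j$ are diagonal of norm at most $\Lambda$. Given $N$, put
\[m=\lceil N/(s\Lambda)\rceil,\qquad\ell=\Lambda m,\]
and define the \emph{slabs}
\[S_j=m\gamma_j+\{iu_j+i'v_j\mid i,i'\in\Z,\ |i|,|i'|\leqslant m\}+\Gamma(C_0m).\]
An $N$-loop $w$ \emph{fits} the pattern if $\omega(w)$ is a sum of at most $C_0N^2$ monomials with exponents in $\bigcup S_j$.

\begin{lemma}\label{pattern}
There is $C_0$ such that, for every $\Lambda$, there is a finite set of $\Lambda$-patterns with the property that every $N$-loop with $N$ large fits one of them.
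\end{lemma}
\begin{proof}
There are countably many patterns. So it suffices to show that each sequence of $N_i$-loops with $N_i\to\infty$ has a subsequence fitting a single pattern. Take $F_i,\phi_i,\rho_i$ from Lemma \ref{param}. By (b) and (c), the maps $\phi_i$ are bounded in $W^{1,2}$. We may assume that $\rho_i\to\rho$ weakly in $L^2$ and $\phi_i\to\phi$ weakly in $W^{1,2}$. Then $|\nabla\phi|\leqslant\rho$. Extend $\rho_i$ and $\rho$ by zero outside the square.

Let $\rho^*$ be the Hardy--Littlewood maximal function of $\rho$, which is in $L^2$. Choose an integer $M$ so that the closed set $E=\{x\in[0,1]^2\mid\rho^*(x)\leqslant M\}$ satisfies
\[\int_{[0,1]^2\setminus E}(\rho^*)^2\leqslant\Lambda^{-2}.\]
By the Poincar\'e inequality, the precise representative of $\phi$ is $CM$-Lipschitz on $E$. Moreover, its value at $x\in E$ is within $CMh$ of its mean on any subsquare of side $h$ containing $x$ (see \cite[Section 6.6]{EG}). Let $s$ be a large integer, and put $r=1/(s\Lambda)$ and $h=r/M$.

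\emph{Step 1: cutting the loop.} Divide the square into cells of side $h$. For a cell $\sigma$, let $\phi_\sigma$ be the mean of $\phi$ on $\sigma$ and let $\rho_\sigma=h^{-2}\int_{5\sigma}\rho$. Then $1\leqslant\rho_\sigma\leqslant C\rho^*$ on $\sigma$.

Let $\sigma^+$ be the rectangle formed by the cells meeting $\sigma$. The mean of $\int_{[x,y]}\rho_i$ over $x,y\in\sigma^+$ is at most $Ch^{-1}\int_{\sigma^+}\rho_i$. So for large $i$ there is $x_\sigma\in\sigma$ such that the mean of $d(F_i(x_\sigma),F_i(y))$ over $y\in\sigma^+$ is at most $CN_ih^{-1}\int_{\sigma^+}\rho$. For cells $\sigma,\sigma'$ with a common side, join $F_i(x_\sigma)$ to $F_i(x_{\sigma'})$ by a geodesic. If both cells meet the boundary, use instead the short arc of the loop given by (c).

As a $1$-chain, the loop is now a sum of quadrilaterals, one for each $2\times2$ group of cells. Index each by its lower left cell $\sigma$. By the triangle inequality, averaged over $y$, it has length at most $CN_ih\rho_\sigma$, and its projection lies within $CN_ih\rho_\sigma$ of $N_i\phi_\sigma$. Apply \eqref{omega} to every quadrilateral. The total number of monomials is at most $CN_i^2\sum h^2\rho_\sigma^2\leqslant CN_i^2$.

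\emph{Step 2: cells disjoint from $E$.} The exponents coming from such a cell lie near the Cartesian square of a curve of length at most $CN_ih\rho_\sigma$. They are covered by at most
\[C(1+h\rho_\sigma/r)^2=Cr^{-2}h^2(M+\rho_\sigma)^2\leqslant Cr^{-2}\int_\sigma(\rho^*)^2\]
balls of radius $N_ir$. Altogether this gives at most $Cr^{-2}\Lambda^{-2}=Cs^2$ balls. Each lies in a slab with $u_j=v_j=0$. The vectors $\gamma_j$ needed stay bounded as $i$ grows, so they are constant along a subsequence.

\emph{Step 3: cells meeting $E$.} Their exponents lie within $CN_ir$ of the set of points $N_i(y,y)$ with $y\in\phi(E)$. We claim that, for large $s$, the set $\phi(E)$ lies in the $r$-neighborhood of at most $Cs^2$ possibly degenerate parallelograms with sides at most $1/s$. Rounding a vertex and the sides of each to $r\Z^k$ then gives the remaining slabs.

Extend $\phi|_E$ to a $CM$-Lipschitz map $\tilde\phi$, and divide $[0,1]^2$ into squares $\tau$ of side $1/s$. Call $\tau$ \emph{regular} if it contains a point $x\in E$ at which $\tilde\phi$ has a derivative $D_x$ with
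\[|D_x|\leqslant Cs^2\int_\tau\rho,\qquad|\tilde\phi(y)-\tilde\phi(x)-D_x(y-x)|\leqslant r\quad\text{for }y\in\tau.\]
We have $D_x=\nabla\phi(x)$ almost everywhere on $E$. By the theorems of Rademacher and Lebesgue, almost every point of $E$ lies in a regular square for all large $s$. Since $E$ is closed, the total area of the squares meeting $E$ tends to the area of $E$. Hence only $o(s^2)$ of these squares are irregular. The image of each is covered by $(CM\Lambda)^2$ balls of radius $r$, which gives at most $s^2$ balls for large $s$.

The image of a regular square lies within $r$ of at most $C(1+|D_x|)^2$ parallelograms with sides at most $1/s$. These numbers add up to at most $Cs^2\int\rho^2\leqslant Cs^2$. The claim follows.
\end{proof}

\subsection{The Test Words}\label{test}
Fix $\theta,\theta'\in Q$, and put $t=\mu(\theta)$ and $t'=\mu(\theta')$. For $y\in K$ write $y_1=y\otimes1$ and $y_2=1\otimes y$.

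\begin{proposition}\label{output}
For every $\Lambda$ there are a $\Lambda$-pattern and infinitely many $N$ with the following property. There is an integer $n=O(m)$ with $\ell\leqslant Cn$ and $J\ell^2\leqslant Cn^2$, and there is a set $\mathcal P$ of pairs $(f,g)$ of polynomials of degree less than $n$ with coefficients in $\{0,1\}$, such that
\begin{enumerate}[(a)]
\item for $(f,g)\in\mathcal P$, the element $f(t_1)g(t'_2)-g(t'_1)f(t_2)$ is a sum of at most $Cn^2$ monomials with exponents in $\bigcup S_j$;
\item over the prime field of $K$, the products $f(X)g(Y)$ with $(f,g)\in\mathcal P$ span a space of dimension $n^2-O(n)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lift $\theta$ to $\tau\in G$. For $f=\sum\epsilon_iX^i$ let $w_f=\alpha^{\epsilon_0}\tau\alpha^{\epsilon_1}\tau\cdots\alpha^{\epsilon_{n-1}}\tau\cdot\tau^{-n}$. This is a product of conjugates of $\alpha$, and $c(w_f)=f(t)$. Define $w'_g$ in the same way from $\theta'$. Take $N$ as in \eqref{hyp} and $n=\lfloor N/C\rfloor$, so that each $w=w_fw'_gw_f^{-1}(w'_g)^{-1}$ is an $N$-loop. Translating the path $w'_g$ by $w_f$ adds $f(t)\otimes g(t')$ to its value under $\omega$, and symmetrically. Hence
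\[\omega(w)=f(t)\otimes g(t')-g(t')\otimes f(t).\]

By Lemma \ref{pattern}, there are $\nu>0$ and a pattern which, for infinitely many $N$, is fitted by a proportion at least $2\nu$ of the pairs $(f,g)$. Let $\mathcal P$ be the set of these pairs. A proportion at least $\nu$ of all $f$ are paired with a proportion at least $\nu$ of all $g$. A subspace of dimension $d$ contains at most $2^d$ vectors with entries in $\{0,1\}$. So there are $n-O(1)$ independent polynomials $f$, each paired with $n-O(1)$ independent polynomials $g$. This gives (b).
\end{proof}

\section{The Lower Bound in Positive Characteristic}\label{charp}

\subsection{A Counting Lemma}
In this section, subspaces are finite-dimensional over $\F_p$ unless we say otherwise. For subspaces $X,Y$ of a field, $XY$ is the span of all products. We count dimensions by leading terms, as in the theory of Okounkov bodies.

\begin{lemma}\label{count}
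Let $u,v$ be algebraically independent elements of a field $L\supset\F_p$. Put $E=\F_p(u,v)$ and $\rk X=\dim_EEX$. There are integers $z(X)\geqslant0$, non-decreasing in the subspace $X\subset L$, such that
\[\dim X\leqslant z(X)\rk X,\qquad\dim XY\geqslant z(X)\rk Y.\]
\end{lemma}
\begin{proof}
On the rational function field $L(x,y)$, consider the valuation with values in $\Z^2$ given by the lexicographically lowest term. It is trivial on $E'=\F_p(u+x,v+y)$, and the residue map takes $E'$ isomorphically onto $E$. The fields $E'$ and $L$ are linearly disjoint over $\F_p$, so $\dim_{E'}E'X=\dim X$.

For $i\in\Z^2$, let $X_i\subset L$ consist of $0$ and the leading coefficients of the elements of $E'X$ of value $i$. These are vector spaces over $E$, and $\dim X=\sum_i\dim_EX_i$. Clearing denominators and expanding in $x,y$ shows that $X_i\subset EX$. Also $(XY)_i\supset X_iY$. Let $z(X)$ be the number of $i$ with $X_i\neq0$.
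\end{proof}

\subsection{Proof of Theorem \ref{lower} in Characteristic $p$}
Choose $\theta,\theta'$ so that $t,t'$ are algebraically independent. Let $K_0$ be the algebraic closure of $\F_p(t+t')$ in $K$. The ring $K\otimes_{K_0}K$ has a unique minimal prime, and we let $L$ be the fraction field of the quotient. We work with the images of monomials in $L$. We have $t_1+t'_1=t_2+t'_2$, and any three of these four elements form a transcendence basis of $L$. Exchanging the tensor factors gives an automorphism of $L$ that fixes the monomials with diagonal exponent.

Let $M$ be a large integer, and apply Proposition \ref{output} with $\Lambda=M^M$. We make two changes to the slabs.

First, $t_1t_2$ and $t'_1t'_2$ are algebraically independent. So by adding $0$, $(\theta,\theta)$ or $(\theta',\theta')$ to each of $u_j,v_j$, we can make $\mu(u_j),\mu(v_j)$ algebraically independent. After increasing $C_0$, the new slabs contain the old ones. Second, we cover the exponents of all $g(t'_1)f(t_2)$ by at most $C(n/\ell)^2$ further slabs, with $\mu(u_j)=(t'_1)^\Lambda$ and $\mu(v_j)=t_2^\Lambda$. We still have $J\ell^2\leqslant Cn^2$, and all $u_j,v_j$ have norm at most $C\Lambda$.

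Let $B_j$ be the span of $\mu(S_j)$, and let $A$ be the span of the elements $f(t_1)g(t'_2)$ with $(f,g)\in\mathcal P$. For large $N$,
\[A\subset\sum_jB_j,\qquad\dim A\geqslant n^2/2.\]
Let $V$ be the span of $\mu(\Gamma(C_0))$. It generates the field $L$, and we may assume that it contains $t_1,t_2,t'_1,t'_2$. Let $T\subset V$ be the span of $1,t_1,t'_2$. Since $L$ has transcendence degree $3$, we have $\dim V^r\leqslant Cr^3$. Covering a slab by balls of radius $am$ gives
\begin{equation}\label{slabdim}
\dim V^{2am}B_j\leqslant C\ell^2am\qquad\text{for }1\leqslant a\leqslant\Lambda.
\end{equation}
We will compare the effects on $A$ of multiplying by powers of $V$ and by powers of $T$.

\emph{Step 1: heights.} The field $L$ is a function field of one variable over $E_j=\F_p(\mu(u_j),\mu(v_j))$. For a non-zero subspace $X$ put
\[h_j(X)=-\sum_P\deg P\cdot\min_{x\in X}\operatorname{ord}_Px,\]
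where $P$ runs over the places of $L/E_j$. Then $h_j(XY)=h_j(X)+h_j(Y)$. Let $\rk_j$ and $z_j$ be the functions of Lemma \ref{count} for $E_j$. If $X\supset V$ is fixed, the Hilbert polynomial of the projective curve defined by $X$ gives
\begin{equation}\label{hilbert}
\rk_jX^m=m\,h_j(X)+O(1),\qquad h_j(X)>0.
\end{equation}

We claim that
\begin{equation}\label{height}
h_j(V)\leqslant Ch_j(T).
\end{equation}
Write $h_j(y)$ for the height of the span of $1$ and $y$. Clearly $h_j(t_1),h_j(t'_2)\leqslant h_j(T)$. For a slab with diagonal $u_j,v_j$, the exchange automorphism fixes $E_j$, so $h_j(t_2)=h_j(t_1)$. For the other slabs $h_j(t_2)=0$. Each element $y$ of a basis of $V$ is a root of a fixed non-zero polynomial over $\F_p[t_1,t_2,t'_2]$. The height of a root is at most the height of the span of the coefficients. So $h_j(y)\leqslant Ch_j(T)$, which proves \eqref{height}.

\emph{Step 2: choice of a scale.} For a subspace $X$ put
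\[D_j(X)=XB_j\cap\sum_{i<j}XB_i,\qquad D'_j(X)=XB_j\cap\Big(XA+\sum_{i<j}XB_i\Big).\]
Computing the dimension of $\sum XB_j=XA+\sum XB_j$ in two ways, we get
\begin{equation}\label{twoways}
\dim XA=\sum_j\big(\dim D'_j(X)-\dim D_j(X)\big).
\end{equation}
Let $\zeta_j(a)=z_j(D_j(V^{am}))$ and $\zeta'_j(a)=z_j(D'_j(V^{am}))$. These are non-decreasing in $a$, and $\zeta_j(a)\leqslant\zeta'_j(a)\leqslant z_j(V^{am}B_j)$. By Lemma \ref{count} with $Y=V^{am}$, together with \eqref{slabdim} and \eqref{hilbert}, we have $\zeta'_j(a)h_j(V)\leqslant C\ell^2$ for $a\leqslant\Lambda$. Therefore
\[\Sigma(a)=\sum_j(\zeta_j(a)+\zeta'_j(a))h_j(V)\leqslant Cn^2.\]
So some $a\in\{1,M,\dots,M^{M-1}\}$ satisfies $\Sigma(Ma)-\Sigma(a)\leqslant Cn^2/M$.

\emph{Step 3: the comparison.} Put $b=Ma-a-1$. For $S\in\{V,T\}$ let $X_S=V^{(a+1)m}S^{bm}$. Then
\[D_j(V^{am})\cdot(VS^b)^m\subset D_j(X_S)\subset D_j(V^{Mam}).\]
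Also $\rk_jD_j(X_S)\leqslant\rk_j(V^{a+2}S^b)^m$, because $E_jB_j$ is a monomial times $E_jV^m$. For large $N$, Lemma \ref{count} and \eqref{hilbert} give
\[\zeta_j(a)\,bm\,h_j(S)\leqslant\dim D_j(X_S)\leqslant\zeta_j(Ma)\big(bm\,h_j(S)+4am\,h_j(V)\big).\]
The same holds for $D'_j$ and $\zeta'_j$. By \eqref{twoways} and the choice of $a$,
\[\Big|\dim X_SA-bm\sum_j(\zeta'_j(a)-\zeta_j(a))h_j(S)\Big|\leqslant Camn^2.\]
Combining the two cases by \eqref{height}, we obtain
\[\dim X_VA\leqslant C\dim X_TA+Camn^2.\]

The space $T^{bm}A$ consists of polynomials in $t_1,t'_2$ of degree at most $Cn$. Covering their exponents by balls of radius $am$ gives $\dim X_TA\leqslant Camn^2$. On the other hand, $t_2\in V$ is transcendental over $\F_p(t_1,t'_2)$, so $\dim X_VA\geqslant bm\dim A\geqslant bmn^2/2$. Hence $M-2\leqslant b/a\leqslant C$. This is false for large $M$.\qed

\section{The Lower Bound in Characteristic Zero}\label{char0}

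\subsection{Preparation}
Now $R$ is the coordinate ring of a smooth affine curve over $\QQ$. Its set $X$ of complex points is a finite union of punctured compact Riemann surfaces. We regard monomials as functions on $X\times X$. Fix a component $X_0$ of $X$. An element of $R$ is constant on $X_0$ if and only if it is algebraic over $\QQ$. Let $Q_0$ be the group of all $q\in Q$ with $\mu(q)$ algebraic.

Multiplication by a generator of $\mu(\Gamma_1)$ or its inverse is given by a fixed matrix over a rational function field of one variable over $\QQ$. Clearing denominators and taking the tensor square gives the following fact.
\begin{equation}\label{coords}
\parbox{0.85\textwidth}{The $\QQ$-span of $\mu(\Gamma(r))$ has a linear embedding $\iota_r$ into $\QQ^d$, with $d\leqslant Cr^2$, taking $\mu(\Gamma(r))$ to integer vectors of norm at most $e^{Cr}$.}
\end{equation}

For $q\in Q$ let $h_q=\log|\mu(q)|$, a harmonic function on $X_0$. Extend this linearly to $q\in Q\otimes\R$.

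\begin{lemma}\label{arc}
There are $\theta\in Q$ and a compact analytic arc $I\subset X_0$ such that $t=\mu(\theta)$ has modulus one on $I$ and is a holomorphic coordinate near $I$, and such that
\[Z=\{q\in Q\otimes\R\mid h_q=0\text{ on }I\}\subset\R\theta+Q_0\otimes\R.\]
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the space of all $h_q$. If $h_q=0$, then $q$ is killed by the orders at the punctures. These are integral linear forms whose common kernel in $Q$ is $Q_0$, so $q\in Q_0\otimes\R$. By an \emph{arc of $h\in\mathcal H$} we mean a compact arc in $\{h=0,\ dh\neq0\}$. It suffices to find $\theta\in Q$ and a short arc of $h_\theta$ on which only the multiples of $h_\theta$ vanish. This is clear if $\dim\mathcal H=1$, so suppose $\dim\mathcal H\geqslant2$.

Choose $h$ and an arc $I$ of $h$ with $d=\dim\mathcal H|_I$ maximal. A regular level curve of the ratio of two independent elements of $\mathcal H$ shows that $d\geqslant1$. Under a small perturbation of $h$, the arc moves smoothly and $d$ cannot decrease. So we may assume that $h=h_\theta$ with $\theta\in Q$. By analyticity, shortening $I$ does not change $d$.

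Let $h'\in\mathcal H$ vanish on $I$. Near $I$ we have $h'=\beta h$ with $\beta$ real analytic. For $g\in\mathcal H$, let $I_\epsilon$ be the nearby arc of $h+\epsilon g$. By maximality, the subspace of $\mathcal H$ vanishing on $I_\epsilon$ is defined by $d$ independent point evaluations that depend smoothly on $\epsilon$. So it contains a smooth family $h'+\epsilon g'+O(\epsilon^2)$, with $g'\in\mathcal H$. On $I_\epsilon$ we have $h'=-\epsilon\beta g$. Letting $\epsilon\to0$ gives $g'=\beta g$ on $I$.

Thus multiplication by $\beta$ preserves the non-zero finite-dimensional space $\mathcal H|_I$. So $\beta|_I$ satisfies a polynomial equation and is a constant $\beta_0$. The harmonic function $h'-\beta_0h=(\beta-\beta_0)h$ vanishes on $I$ together with its differential. Hence it is zero.
\end{proof}

We will apply Proposition \ref{output} with this $\theta$ and with $\theta'=\theta$.

\subsection{Short Relations}
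Given a $\Lambda$-pattern and an integer $a$ with $C_0\leqslant a\leqslant\Lambda$, put
\begin{align*}
S_0(a)&=\{(i\theta,i'\theta)\mid0\leqslant i,i'<n\}+\Gamma(am),\\
S_j(a)&=m\gamma_j+\{iu_j+i'v_j\mid|i|,|i'|\leqslant2m\}+\Gamma(am)\qquad(1\leqslant j\leqslant J).
\end{align*}
Note that we have doubled the length of the slabs. Let $B_j(a)$ be the $\QQ$-span of $\mu(S_j(a))$. For $\beta\in B_j(a)\otimes\CC$ define
\[\|\beta\|_j=\sup_{X\times X}|\beta|/w_j,\qquad\text{where }w_j=\max_{\gamma\in S_j(a)}|\mu(\gamma)|.\]

A \emph{short relation} is a tuple $(\beta_0,\dots,\beta_J)$ with $\beta_0=\sum_{j\geqslant1}\beta_j$, in which each $\beta_j$ is a sum of at most $e^{am}$ elements of $\pm\mu(S_j(a))$. Let $W(a)$ be the complex span of the short relations. By \eqref{coords},
\begin{equation}\label{dimW}
\dim W(a)\leqslant CJ\ell^2\leqslant Cn^2.
\end{equation}
Multiplication by a monomial with exponent in $\Gamma((a'-a)m)$ maps $W(a)$ into $W(a')$.

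We use the following remark twice. Let $y\geqslant m$ and $0<\eta<1$. Suppose that $d\leqslant Cn^2$ vectors $e_i$ of a Euclidean space have norm at most $e^{Cy}$ and span a parallelepiped of volume at least $e^{-Cyn^2}$. This volume is the product of the singular values of the map $\mathbf c\mapsto\sum c_ie_i$. So, for a suitable $C$, at most $\eta n^2$ singular values are below $e^{-Cy/\eta}$. Hence
\begin{equation}\label{singular}
|\mathbf c|\leqslant e^{Cy/\eta}\Big|\sum c_ie_i\Big|\quad\text{on a subspace of $\CC^d$ of codimension at most $\eta n^2$.}
\end{equation}

The next lemma is where the integrality of short relations matters.

\begin{lemma}\label{key}
Let $0<\eta<1$. For large $N$, there is a subspace $W'\subset W(a)$ of codimension at most $\eta n^2$ on which
\[\|\beta_0\|_0\leqslant e^{Cam/\eta}\max_{j\geqslant1}\|\beta_j\|_j.\]
\end{lemma}
\begin{proof}
Put $r=am$. For $j\geqslant1$, the set $S_j(a)-m\gamma_j$ is the $m$-fold sum of a finite set $S^0$ that does not depend on $m$. Let $\mathcal C\subset\CC^{S^0}$ be the closure of the set of scalar multiples of the vectors $(\mu(\gamma)(\xi))_{\gamma\in S^0}$, with $\xi\in X\times X$. This set is constructible, so $\mathcal C$ is an algebraic cone, defined over $\QQ$. Division by $\mu(m\gamma_j)$ identifies $B_j(a)$ with the space of rational forms of degree $m$ on $\mathcal C$. We draw two consequences.
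\begin{enumerate}[(i)]
\item The ideal of $\mathcal C$ is finitely generated. So the linear relations among the monomials with exponents in $S_j(a)$ are spanned by relations whose exponents form a set of diameter $O(1)$.
\item Every $\beta\in B_j(a)\otimes\CC$ is a combination of these monomials whose coefficients have absolute values adding up to at most $e^{Cr}\|\beta\|_j$.
\end{enumerate}
We prove (ii) by an extension argument that is standard in arithmetic geometry. Let $\Delta$ be the open unit polydisc. The form corresponding to $\beta$ is bounded by $\|\beta\|_j$ on $\mathcal C\cap\Delta$. By Cartan's Theorem B, restriction of holomorphic functions from $\Delta$ to $\mathcal C\cap\Delta$ is a surjection of Fr\'echet spaces \cite{GR}, so it is open. Thus the form has a holomorphic extension bounded by $O(1)\|\beta\|_j$ on $\frac12\Delta$. The degree $m$ part of the extension still agrees with the form on $\mathcal C$. It has $m^{O(1)}$ coefficients, each at most $O(2^m)\|\beta\|_j$ by Cauchy's estimate. This gives (ii).

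We now put a Euclidean norm on $B=\bigoplus_{j\geqslant1}B_j(a)$. Cover each $S_j(a)$ by at most $C(\ell/r)^2$ balls $q+\Gamma(r)$. Take one copy of the target of $\iota_{2r}$ for each pair $(j,q)$. Their direct sum is $\QQ^D$ with $D\leqslant CJ\ell^2\leqslant Cn^2$. For $\gamma\in S_j(a)\cap(q+\Gamma(2r))$, let $[j,q,\gamma]$ be the integer vector $\iota_{2r}(\mu(\gamma-q))$ in the summand $(j,q)$. Let $H$ be the span of these vectors, and $H_0$ the span of the differences $[j,q,\gamma]-[j,q',\gamma]$.

Sending $[j,q,\gamma]$ to $\mu(\gamma)\in B_j(a)$ defines a linear map $H/H_0\to B$. For large $N$, each relation in (i) is supported in a single ball $q+\Gamma(2r)$, so the map has an inverse. Give $B$ the quotient norm $|\cdot|$. By (ii),
\begin{equation}\label{compare}
|(\beta_j)_{j\geqslant1}|\leqslant e^{Cr}\max_{j\geqslant1}\|\beta_j\|_j.
\end{equation}

Choose a basis of $W(a)$ consisting of short relations. Their images $e_i$ in $B$ are independent, and they lift to integer vectors in $H$ of norm at most $e^{Cr}$. Choose a basis of $H_0$ among the differences above. Its volume is at most $e^{CrD}$. Together with the lifts, it forms an independent family of integer vectors, which has volume at least $1$. So the $e_i$ have volume at least $e^{-Crn^2}$ in the quotient.

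Let $W'$ be the subspace given by \eqref{singular}. The relation with coordinate vector $\mathbf c$ has $\|\beta_0\|_0\leqslant e^{Cr}|\mathbf c|$. Now \eqref{singular} and \eqref{compare} give the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{lower} in Characteristic Zero}
We will find a relation in which $\beta_0$ is much larger than all other $\beta_j$ near one point of $X\times X$. Multiplying it by a rational cut-off function will then contradict Lemma \ref{key}.

\emph{Step 1: the parameters.} Fix a compact neighborhood $\mathcal N$ of $I$ on which $t$ is a coordinate. For $x\in I$, let $D_x(\epsilon)\subset\mathcal N$ be the disc $|t-t(x)|\leqslant\epsilon$. On products of such discs, $\log|\mu(\gamma)|$ is $C|\gamma|$-Lipschitz. So there is $C_1$ such that, for $u=(q,q)$ of norm at most $\Lambda$,
\begin{equation}\label{transverse}
|h_q(x)|\geqslant C_1\epsilon\Lambda\quad\Longrightarrow\quad\big|\log|\mu(u)|\big|\geqslant\epsilon\Lambda\ \text{ on }D_x(9\epsilon)^2.
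\end{equation}

Let $P$ be a large integer. The functionals $q\mapsto h_q(x)$, for $x\in I$, span the annihilator of $Z$. Call its dimension $d\leqslant k$. By analyticity, a proper subspace contains these functionals for only finitely many $x$. So we can choose $P$ points of $I$ such that any $d$ of their functionals are independent. Then there is $c_0>0$ such that each $q\in Q\otimes\R$ satisfies
\begin{equation}\label{general}
|h_q(x)|\geqslant c_0\dist(q,Z)\quad\text{at all but at most $k$ of the chosen points.}
\end{equation}

Choose radii $1/P>\epsilon_1>\dots>\epsilon_P$ such that the intervals $[\epsilon_i^3,C_1\epsilon_i/c_0]$ are disjoint. We take them so small that, for every chosen point $x$ and radius $\epsilon$, the disc $D_x(18\epsilon)$ is defined and there is a rational function $\psi$ on $X$ with the following properties:
\[|\psi|\geqslant2\text{ on }D_x(\epsilon),\qquad|\psi|\leqslant\tfrac12\text{ outside }D_x(9\epsilon),\]
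and $\log\psi$ is a local coordinate on the annulus in between. To obtain $\psi$, take a rational function on the compactification of $X_0$ whose only pole is $x$, of order $\nu$ say. Scale it to be asymptotic to $(3\epsilon/(t-t(x)))^\nu$ at $x$, and extend it by zero to the other components. Each of these finitely many functions is a quotient of two complex combinations of elements $\mu(\gamma)$, with $\gamma\in\Gamma_1$ of norm at most some integer $b_0$.

Put $\eta=\epsilon_P^2/P$, and let $M$ be an integer much larger than $1/\eta$. Let $a_i=\lceil C_0\rceil(1+b_0M)^i$. Take $\Lambda\geqslant\epsilon_P^{-3}$ so large that $Ma_i\leqslant\epsilon_P\Lambda$ for $i\leqslant C/\eta+1$, with $C$ as in \eqref{dimW}. Apply Proposition \ref{output}. By \eqref{dimW}, two consecutive terms $a,a'$ in this range satisfy
\begin{equation}\label{stable}
\dim W(a')-\dim W(a)\leqslant\eta n^2.
\end{equation}
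The weights $w_j$, the norms and the subspace $W'$ will refer to this $a$.

\emph{Step 2: three kinds of slab.} Write $u_j=(q_j,q_j)$ and $v_j=(q'_j,q'_j)$, and put
\[d_j=\Lambda^{-1}\max\{\dist(q_j,Z),\dist(q'_j,Z)\}.\]
For a chosen point $x$ and radius $\epsilon$, call $j$ \emph{thin} if $d_j\leqslant\epsilon^3$. Call it \emph{transverse} if $|h_{q_j}(x)|$ or $|h_{q'_j}(x)|$ is at least $C_1\epsilon\Lambda$. Call it \emph{exceptional} if it is neither. By \eqref{general}, if $j$ is exceptional, then either $x$ is one of at most $k$ points determined by $j$, or $d_j\in[\epsilon^3,C_1\epsilon/c_0]$. By averaging, we can fix $x$ and $\epsilon$ so that at most $(k+1)J/P$ indices are exceptional.

Suppose $j$ is thin, and put $\rho=\lceil\epsilon^3\ell\rceil+m$, so that $\rho\leqslant C\epsilon^3\ell$. By Lemma \ref{arc}, the set $S_j-m\gamma_j$ lies within $C\rho$ of the set of vectors $(q,q)$ with $q\in i\rho\theta+Q_0$ and $|i|\leqslant C\ell/\rho$. The elements of $\mu(Q_0)$ lie in a fixed number field. So by \eqref{coords}, the span of $\mu(S_j)$ has dimension at most $C\ell\rho\leqslant C\epsilon^3\ell^2$.

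\emph{Step 3: choice of a relation.} The polynomials $f(t_1)g(t_2)-g(t_1)f(t_2)$, for $(f,g)\in\mathcal P$, span a subspace of codimension $O(n)$ among the antisymmetric polynomials of degree less than $n$ in each variable. Choose a basis from among them. By Proposition \ref{output} (a), each member is the entry $\beta_0$ of a short relation whose other entries $\beta_j$ are sums of at most $Cn^2$ elements of $\mu(S_j)$. For a complex vector $\mathbf c$, let $\beta=(\beta_0,\dots,\beta_J)\in W(a)$ be the corresponding combination of these relations. Then
\begin{equation}\label{global}
|\beta_j|\leqslant Cn^3|\mathbf c|\max_{\gamma\in S_j}|\mu(\gamma)|\leqslant Cn^3|\mathbf c|\,w_j\qquad(j\geqslant1).
\end{equation}
Put $b=Mam$, which is at most $\epsilon\ell$, and define
\[\Psi=\frac{\psi^b}{1+\psi^b},\qquad\varphi(y,y')=\Psi(y)\Psi(y').\]
We impose the following linear conditions on $\mathbf c$.
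\begin{enumerate}[(1)]
\item The polynomial $\beta_0$ vanishes at each pair of $n$-th roots of unity, unless both lie in $t(D_x(\epsilon))$.
\item $\mathbf c$ lies in the subspace given by \eqref{singular}, with $y=m$, for the integer coefficient vectors of our basis.
\item $\beta_j=0$ for thin $j$.
\item $\beta_j$ vanishes to order at least $C_2\epsilon\ell$ at $(x,x)$ for exceptional $j$. The constant $C_2$ is specified below and does not depend on $P$.
\item $\varphi\beta\in W'$.
\end{enumerate}

At least $\epsilon n/4$ of the $n$-th roots of unity lie in $t(D_x(\epsilon))$. So the solutions of (1) form a space of dimension at least $\epsilon^2n^2/40$ for large $N$. Conditions (2), (3) and (4) have codimension at most $\eta n^2$, $C\epsilon^3n^2$ and $C\epsilon^2n^2/P$ respectively.

For (5), write $\varphi=\varphi_1/\varphi_2$, where $\varphi_1,\varphi_2$ are combinations of monomials with exponents in $\Gamma(b_0b)$, and $\varphi_2$ does not vanish identically on any component. Multiplication by either maps $W(a)$ into $W(a')$, and multiplication by $\varphi_2$ is injective. By \eqref{stable}, $\varphi_2W'$ has codimension at most $2\eta n^2$ in $W(a')$. So condition (5), which says $\varphi_1\beta\in\varphi_2W'$, has codimension at most $2\eta n^2$.

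Altogether (2)--(5) have codimension at most $C\epsilon^2n^2/P$. If $P$ was chosen large enough, there is a solution with $|\mathbf c|=1$. By (5), each $\varphi\beta_j$ is holomorphic on all of $X\times X$.

\emph{Step 4: $\varphi\beta_0$ is not small.} By (2), the coefficient vector of $\beta_0$ has norm at least $e^{-Cm/\eta}$. By Parseval's identity and (1), we have $|\beta_0|\geqslant e^{-Cm/\eta}$ at some point of $D_x(\epsilon)^2$ where $|t_1|=|t_2|=1$. At this point $w_0\leqslant e^{Cam}$ and $|\varphi|\geqslant1/4$. Hence
\begin{equation}\label{large}
\|\varphi\beta_0\|_0\geqslant e^{-Cam/\eta}.
\end{equation}

\emph{Step 5: the other $\varphi\beta_j$ are small.} We first show that
\begin{equation}\label{local}
|\beta_j|\leqslant Cn^3e^{-\epsilon\ell}w_j\quad\text{on }D_x(9\epsilon)^2\qquad(j\geqslant1).
\end{equation}
For thin $j$ this is trivial. For transverse $j$ it follows from \eqref{transverse} and \eqref{global}, because $S_j(a)$ contains $S_j\pm mu_j$ and $S_j\pm mv_j$. For exceptional $j$, the logarithm of $w_j/|\mu(m\gamma_j)|$ varies by at most $C\epsilon\ell$ on $D_x(18\epsilon)^2$. By (4), the Schwarz lemma applied to $\beta_j/\mu(m\gamma_j)$ gains a factor $2^{-C_2\epsilon\ell}$ on $D_x(9\epsilon)^2$. This gives \eqref{local} for a suitable $C_2$.

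Around each pole of $\Psi$, remove the small disc on which $b\log\psi$ differs from its value at the pole by less than $1$. These discs have disjoint closures, lie in $D_x(9\epsilon)$, and have diameter $O(1/m)$. Outside them $|\Psi|\leqslant C$, and outside $D_x(9\epsilon)$ we have $|\Psi|\leqslant2^{1-b}$. Consider a point with neither coordinate in a removed disc. Using \eqref{local} if it lies in $D_x(9\epsilon)^2$, and \eqref{global} otherwise, we get
\[|\varphi\beta_j|\leqslant Cn^32^{-b}w_j.\]
When one coordinate moves within a removed disc, $\log w_j$ changes by $O(1)$, uniformly in the other coordinate. Since $\varphi\beta_j$ is holomorphic, the maximum principle in each variable extends the estimate to all of $X\times X$:
\begin{equation}\label{small}
\|\varphi\beta_j\|_j\leqslant O(n^3)\,2^{-Mam}\qquad(j\geqslant1).
\end{equation}

Finally, apply Lemma \ref{key} to $\varphi\beta\in W'$. By \eqref{large} and \eqref{small},
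\[2^{Mam}\leqslant O(n^3)\,e^{Cam/\eta}.\]
Here $C$ does not depend on $M$, which we chose much larger than $1/\eta$. Since $n=O(m)$, the inequality fails for large $N$. This completes the proof of Theorem \ref{lower}.\qed

\section{Consequences and Further Comments}\label{last}

\subsection{Subgroups of Metabelian Groups with Quadratic Dehn Function}

\begin{proof}[Proof of Theorem \ref{main} (2) and Corollary \ref{cor}]
If $\dim G\leqslant1$, we apply Proposition \ref{quadprop}. Conversely, let $H$ be a finitely presented metabelian group with $\delta_H\preccurlyeq n^2$. Then $\dim H\leqslant1$ by Theorem \ref{lower}. By Lemma \ref{mono}, every finitely generated subgroup of $H$ has dimension at most $1$. This proves the theorem and excludes the subgroups listed in the corollary.

If $H$ is torsion-free, then for each associated prime $\mathfrak p$ of $H'$ the ring $\Z H_{ab}/\mathfrak p$ has characteristic zero and dimension one. So it lies in a number field, and $H'\otimes\QQ$ is finite-dimensional.
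\end{proof}

\subsection{Further Comments}
For $\Z\wr\Z$, the construction of Section \ref{poly} can be applied directly to $\Z[x^{\pm1}]\rtimes\Z$. It gives the group
\[\Z\big[\tfrac16,\,x^{\pm1},\,(1+x)^{-1}\big]\rtimes\Z^4,\]
where the generators of $\Z^4$ act as $2$, $3$, $x$ and $1+x$. Its Dehn function is polynomially bounded, although it contains Baumslag's group, whose Dehn function is exponential. By Theorem \ref{lower}, neither this group nor any finitely presented metabelian group containing it has quadratic Dehn function.

Theorem \ref{main} (2) needs the larger group to be metabelian. Thompson's group $F$ contains $\Z\wr\Z$ and has quadratic Dehn function \cite{Guba}.

Our lower bound uses compactness and gives no rate for the growth of $\delta_G(n)/n^2$. We have also made no attempt to optimize the exponent in Theorem \ref{main} (1). We do not know the answer to the following question.

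\begin{ques}
What is the infimum of the exponents $d$ such that $\Z\wr\Z$ embeds into a finitely presented metabelian group $H$ with $\delta_H\preccurlyeq n^d$? Does the corresponding infimum for $\Z\wr\Z^r$ tend to infinity with $r$?
\end{ques}

\end{document}
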